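\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{nnthm}{Theorem}
\newtheorem{nncorol}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{nnrema}{Remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}[1]{\partial^{\langle #1\rangle}}

\title[A $p$-adic obstruction in the Dirichlet problem]
{A $p$-adic obstruction to polynomial solvability\\ of the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

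\begin{abstract}
We prove the Khavinson--Shapiro conjecture for polynomial data, in all dimensions, for
the domains whose boundary equation has an integer leading form of degree at least three
modulo $2$ along the diagonal direction. We also prove it when the leading form vanishes
on all mirrors of a finite reflection group with at least three mirrors. The terms of
lower degree are arbitrary and no bound on the degree of the solutions is assumed.
A sharp parity obstruction for divisors of harmonic polynomials is obtained as well.
The general conjecture is not settled here.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}
Let $\psi$ be a non-zero polynomial in $x=(x_1,\dots,x_n)$, $n\ge 2$, with complex
coefficients. We say that $\psi$ admits the \emph{Fischer decomposition} if every
polynomial $f$ can be written as
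\begin{equation}\label{fischer}
f=h+\psi q,\qquad \Delta h=0,
\end{equation}
with polynomials $h$ and $q$. The \emph{leading form} of $\psi$ is its homogeneous part
of highest degree. The \emph{tangent cone} of $\psi$ at $a\in\cc^n$ is the non-zero
homogeneous part of lowest degree of $\psi(a+x)$. A polynomial obtained from $\psi$ by
finitely many such operations will be called a \emph{limit form} of $\psi$. We count
$\psi$ itself among them.

Set $\one=(1,\dots,1)$. For $\Phi\in\zz[x]$ with coprime coefficients put
\[
\delta(\Phi)=\text{the degree in $s$ of the reduction modulo $2$ of }\ \Phi(x+s\one).
\]
For instance, if $\Phi$ is a form of degree $d$ and the sum of its coefficients is odd,
then $\delta(\Phi)=d$. The main result is the following.

\begin{nnthm}\label{main}
Suppose that, after an orthogonal change of coordinates, some limit form of $\psi$ is
divisible

\smallskip
{\rm i)} either by a polynomial $\Phi\in\zz[x]$ with coprime coefficients and
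$\delta(\Phi)\ge 3$,

{\rm ii)} or by $\re\,(x_1+ix_2)^k$ for some $k\ge 3$.

\smallskip\noindent
Then $\psi$ does not admit the Fischer decomposition.
\end{nnthm}

The hypothesis is of Euclidean and arithmetic nature, but the proof takes place over a
$p$-adic field. There we find a thin slab which contains three sheets of $\{\psi=0\}$.
Harmonic functions on the slab are given by two Cauchy data, while functions on the
sheets are given by three. The passage from the former to the latter is a matrix over
a Noetherian ring of differential operators of infinite order. Therefore its rows
satisfy a non-trivial relation.

\begin{nnrema}
The number three cannot be lowered. The polynomial $x_1^2+x_2^2+x_3^2-1$ has $\delta=2$
and admits the decomposition. Nor is a large degree sufficient in the complex case:
$(x_3-\varphi(x_1+ix_2))^2$ admits the decomposition for every polynomial $\varphi$,
see \cite{HS}.
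\end{nnrema}

\subsection{Applications}
On an ellipsoid the Dirichlet problem with polynomial data always has a polynomial
solution. Khavinson and Shapiro conjectured in \cite{KS} that no other bounded domain in
$\rr^n$ has this property. The conjecture comes down to disproving \eqref{fischer} when
the equation of the boundary has degree at least three, see \cite{R2}. The planar case was
recently proved by Shao and Zhan \cite{SZ}.

For $n\ge 3$ the general results known to us go through a bound on degrees. Call a
polynomial a \emph{harmonic divisor} if it divides a non-zero harmonic polynomial. If the
leading form of $\psi$ is not a harmonic divisor, then $\deg h\le \deg f$ in
\eqref{fischer}, and a count of dimensions gives $\deg\psi\le 2$. By the theorem of
Brelot and Choquet \cite{BC} this applies when the leading form has a non-constant
non-negative factor, which is the case treated by Render \cite{R1}. Lundberg and Render
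\cite{LR} obtained $\deg\psi\le 2$ whenever $\deg q-\deg f$ is bounded above, and deduced
further cases of the conjecture.

Two difficulties remain. First, the leading form may divide harmonic polynomials of all
large degrees, as $x_1x_2x_3$ does. Second, it is hard to decide whether a given form
which changes sign is a harmonic divisor, even for quadrics, see \cite{AK,MW}.
Theorem \ref{main} does not require this to be decided.

Call a real polynomial $\psi$ a \emph{boundary polynomial} of a bounded domain $\Omega$ if
it divides every polynomial which vanishes on $\partial\Omega$. This holds when $\psi$ is
square-free and each of its irreducible factors vanishes on a piece of a smooth
hypersurface contained in $\partial\Omega$.

\begin{nncorol}\label{cor-dom}
Let a bounded domain $\Omega\subset\rr^n$ have a boundary polynomial which satisfies the
hypothesis of Theorem \ref{main}. Then there is a real polynomial which coincides on
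$\partial\Omega$ with no harmonic polynomial.
\end{nncorol}

A simple example is the component of $\{x_1x_2x_3+|x|^2<1/2\}\subset\rr^3$ which contains
the origin. The next statement shows that condition (i) is usually fulfilled by integer
forms.

\begin{nncorol}\label{cor-dens}
Fix $n\ge 2$ and $d\ge 3$, and set $N=\binom{n+d-4}{n-1}$. There is a set of integer forms
of degree $d$, given by a congruence condition modulo $2$ and of density $1-2^{-N}$, such
that no polynomial with leading form in this set admits the Fischer decomposition.
\end{nncorol}

Using all primes we also cover the classical harmonic divisors coming from reflection
groups. For them the hypothesis of \cite{R1} fails.

\begin{nncorol}\label{cor-cox}
A polynomial $\psi$ does not admit the Fischer decomposition in each of the following
cases.

\smallskip
{\rm i)} Its leading form vanishes on all mirrors of a finite reflection group of $\rr^n$
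which has at least three mirrors.

{\rm ii)} $n=3$, and its leading form is a real harmonic polynomial which vanishes to order
at least three at some point of the unit sphere.
\end{nncorol}

Reduction modulo $2$ also gives an arithmetic counterpart of the Brelot--Choquet theorem.

\begin{nnthm}\label{divisor}
If $\Phi\in\zz[x_1,\dots,x_n]$ has coprime coefficients and is a harmonic divisor, then
$\delta(\Phi)\le n$. Equality holds for $\Phi=x_1\cdots x_n$.
\end{nnthm}

For example, no non-zero spherical harmonic in $\rr^3$ vanishes on the cone
$\{x_1^d+x_2^d+x_3^d=0\}$ when $d\ge 5$ is odd.

\begin{nnrema}
{\bf 1)} These results fall short of the full conjecture for $n\ge3$. They say nothing
when the leading form is a harmonic divisor to which neither (i) nor (ii) of
Theorem \ref{main} applies. They also do not concern the version of the conjecture with
entire solutions.

\smallskip\noindent{\bf 2)} The rings of operators used below are due to Berthelot
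\cite{B}. Embedding the field of definition into a $p$-adic field is a device of Lech
\cite{L}. Passing to a Noetherian $p$-adic completion in order to compare ranks is familiar
from group rings, see \cite{FL}. Two-adic properties of Legendre polynomials were studied
by Wahab \cite{W}. We are not aware of an earlier use of these tools for the Dirichlet
problem.
\end{nnrema}

\subsection{Case of polyharmonic functions}
In the Dirichlet problem for $\Delta^m$ one prescribes the derivatives of order less than
$m$ on the boundary. Algebraically this means working modulo $\psi^m$. The same hypothesis
gives an obstruction for all $m$.

\begin{nncorol}\label{cor-poly}
Let $\psi$ be as in Theorem \ref{main} and let $m\ge 1$. Then there is a polynomial which
is not congruent modulo $\psi^m$ to any polynomial solution of $\Delta^m h=0$.
\end{nncorol}

To obtain this together with Theorem \ref{main} we work with operators of arbitrary order
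in sections \ref{CAUCHY} and \ref{OBS}.

\section{Order of a polynomial in a $p$-adic chart}\label{CHART}

\subsection{Generalities}
Let $\cL\ne0$ be a homogeneous differential operator with constant coefficients. Suppose
that $\cL$ and $\psi$ are defined over a field $k$ of characteristic zero. We study the
equality
\begin{equation}\label{decomp}
k[x]=\ker\cL+\psi\, k[x].
\end{equation}
Kernels and images of linear maps commute with extension of scalars. Hence the validity of
\eqref{decomp} does not change when $k$ is replaced by a larger field.

A finitely generated field of characteristic zero embeds into a finite extension of
$\qq_p$ for every prime $p$, because $\qq_p$ has infinite transcendence degree over $\qq$.
Only finitely many complex numbers enter the hypothesis of Theorem \ref{main}. We may
therefore regard all of them as elements of a finite extension $K$ of $\qq_p$, with $p$ of
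our choice. We shall enlarge $K$ by finite extensions without changing notation. Denote by
$V$ its ring of integers and by $\pi$ a uniformizer. The absolute value is normalized by
$|p|=1/p$, and $v$ is the valuation with $v(p)=1$.

By a \emph{chart} we mean a system of affine coordinates $(t,y)$,
$y=(y_1,\dots,y_{n-1})$, on $K^n$. The norm $\|f\|$ of a polynomial is the largest
absolute value of its coefficients in this chart. For $f\neq0$ divide $f$ by a coefficient
of largest absolute value and reduce modulo $\pi$. The result $\bar f$ is a non-zero
polynomial over the residue field, defined up to a constant factor. Set
\[
\ord f=\deg_t\bar f .
\]
The reduction of a product is the product of the reductions, so
\begin{equation}\label{additive}
\ord (fg)=\ord f+\ord g .
\end{equation}

A chart will be called \emph{admissible} for an operator $\cL$ of order $m$ if, up to a
constant factor,
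\begin{equation}\label{adm}
\cL=\partial_t^m-\sum_{j<m}L_j(\partial_y)\,\partial_t^j ,
\end{equation}
where all coefficients of the $L_j$ have absolute value less than $1$. Here $L_j$ is
homogeneous of degree $m-j$. We can then fix $\theta$ such that
\begin{equation}\label{theta}
0<\theta<1,\qquad \|L_j\|\le\theta^{\,m-j}\quad\text{for all } j<m .
\end{equation}
A chart which is admissible for $\Delta$ is admissible for all powers of $\Delta$.

\subsection{Two families of charts}

\begin{lem}\label{charts}
Let $\Phi$ be one of the polynomials in {\rm (i)} or {\rm (ii)} of Theorem \ref{main}. Then
for a suitable prime $p$ there is a chart, admissible for $\Delta$, in which
$\ord\Phi\ge3$.
\end{lem}

\begin{proof}
\emph{Case 1: $\Phi\in\zz[x]$ and $\delta(\Phi)\ge 3$.} Take $p=2$ and set $t=x_1$,
$y_j=x_{j+1}-x_1$. Put $S=\sum_j\partial_{y_j}$. Then $\partial_{x_1}=\partial_t-S$ and
$\partial_{x_{j+1}}=\partial_{y_j}$. Therefore
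\[
\Delta=(\partial_t-S)^2+\sum_j\partial_{y_j}^2
=\partial_t^2-2S\,\partial_t+2\sum_{i\le j}\partial_{y_i}\partial_{y_j},
\]
and the chart is admissible. The change of variables is invertible over $\zz$, and it
turns the translation by $s\one$ into $t\mapsto t+s$. Hence $\ord\Phi=\delta(\Phi)$.

\smallskip\emph{Case 2: $\Phi=\re\,(x_1+ix_2)^k$, $k\ge 3$.} Every $k\ge3$ is divisible by
a prime power $r=p^a\ge 3$. Choose $c$ with $c^k=-1$ and set $z=x_1+ix_2$,
$w=c(x_1-ix_2)$. Then $2\Phi=z^k-w^k$ is divisible by
\[
z^r-w^r=\prod_{\zeta^r=1}(z-\zeta w),
\]
and $\Delta=4c\,\partial_z\partial_w+\sum_{j\ge3}\partial_{x_j}^2$. A root of unity whose
order is a power of $p$ satisfies $|\zeta-1|<1$. Choose $\eta\in K$ with
$|\zeta-1|\le|\eta|<1$ for all $\zeta$ in the product, and set
\[
t=\frac{z-w}{\eta},\qquad y_1=w,\qquad y_j=\frac{x_{j+1}}{\lambda}\quad (j\ge2).
\]
We get
\[
\Delta=-\frac{4c}{\eta^2}\Big(\partial_t^2-\eta\,\partial_t\partial_{y_1}
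-\frac{\eta^2}{4c\lambda^2}\sum_{j\ge2}\partial_{y_j}^2\Big),
\]
so the chart is admissible once $|\lambda|$ is large. Each factor
$z-\zeta w=\eta\big(t+\frac{1-\zeta}{\eta}\,y_1\big)$ has order one. By \eqref{additive},
$\ord\Phi\ge r\ge3$.
\end{proof}

\subsection{Passage to limit forms}

\begin{lem}\label{limit}
Let $\psi$ satisfy the hypothesis of Theorem \ref{main}. Then for a suitable prime $p$
there is a chart, admissible for $\Delta$, in which $\ord\psi\ge3$.
\end{lem}

\begin{proof}
Orthogonal maps preserve $\Delta$. By Lemma \ref{charts} and \eqref{additive} the
assertion holds for some limit form of $\psi$. It is enough to show that it passes to a
polynomial $g$ from its leading form or from one of its tangent cones.

Denote this form by $g_0$ and its degree by $\mu$. For $\eps\in K^*$ set
\[
g_\eps(x)=\eps^{\mu}g(x/\eps)\qquad\text{or}\qquad g_\eps(x)=\eps^{-\mu}g(a+\eps x),
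\]
respectively. Fix an admissible chart in which $\ord g_0\ge3$. As $|\eps|\to0$ the
coefficients of $g_\eps$ tend to those of $g_0$. For small $|\eps|$ we have
$\|g_\eps-g_0\|<\|g_0\|$, so the two polynomials have the same reduction and
$\ord g_\eps\ge 3$. Finally, $g_\eps$ is a constant multiple of the composition of $g$ with
a map which multiplies $\Delta$ by a constant. Transporting the chart by this map we get
the required chart for $g$.
\end{proof}

\section{Cauchy problem in an admissible chart}\label{CAUCHY}

\subsection{A ring of operators of infinite order}
Denote by $T=K\langle y\rangle$ the Tate algebra, that is, the algebra of power series in
$y$ whose coefficients tend to zero. It carries the same norm as above. Fix an integer
$e\ge 1$. For a multi-index $\alpha=(\alpha_1,\dots,\alpha_{n-1})$ set
\begin{equation}\label{level}
u(\alpha)=\sum_{i=1}^{n-1}\sum_{j=1}^{e}\Big\lfloor\frac{\alpha_i}{p^j}\Big\rfloor,
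\qquad \dv{\alpha}=p^{-u(\alpha)}\partial_y^{\alpha}.
\end{equation}
Let $\cD_e$ be the space of series
\begin{equation}\label{series}
B=\sum_\alpha b_\alpha(y)\,\dv{\alpha},\qquad b_\alpha\in T,\quad \|b_\alpha\|\to0 .
\end{equation}
Up to units in the normalization of $\dv{\alpha}$, this is Berthelot's ring of operators
of level $e$. We need two facts about it: $\cD_e$ is a ring which acts on $T$ by the
formula \eqref{series}, and this ring is left Noetherian. See Theorem \ref{berthelot} in
the Appendix.

\begin{lem}\label{relation}
Let $(A_{l,i})$, $0\le l<k$, $0\le i<m$, be a matrix with entries in $\cD_e$, and let
$k>m$. Then there exist $B_0,\dots,B_{k-1}\in\cD_e$, an index $l_0$ and a polynomial
$g\in K[y]$ such that
\[
\sum_l B_lA_{l,i}=0\quad\text{for all } i,\qquad\text{and}\qquad B_{l_0}g\neq0 .
\]
\end{lem}

\begin{proof}
Multiplication of rows by the matrix is a homomorphism of left modules
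$\cD_e^k\to\cD_e^m$. Suppose it is injective. Then $\cD_e^m$ contains a submodule
isomorphic to $\cD_e\oplus\cD_e^m$. Repeating this inside the second summand we obtain an
infinite direct sum of non-zero submodules, which is impossible in a Noetherian module.
So the kernel contains a non-zero row $(B_l)$.

Take $l_0$ with $B_{l_0}\ne0$ and write this operator as in \eqref{series}. Choose
$\alpha$ with $b_\alpha\ne0$ and $|\alpha|$ minimal. All other non-zero terms of the series
annihilate $y^\alpha$. Thus $B_{l_0}y^\alpha=\alpha!\,p^{-u(\alpha)}b_\alpha\neq0$.
\end{proof}

\subsection{Solution operators}
Let $\cL$ be as in \eqref{adm} and \eqref{theta}. Define operators $M_{N,i}(\partial_y)$
for $N\ge0$ and $0\le i<m$ as follows. For $N<m$ put $M_{N,i}=1$ if $N=i$ and $M_{N,i}=0$
otherwise. Then put
\[
M_{N+m,i}=\sum_{j<m}L_j\,M_{N+j,i}.
\]
By induction and the ultrametric inequality, $M_{N,i}$ is zero or homogeneous of degree
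$N-i$, and
\begin{equation}\label{M-bound}
\|M_{N,i}\|\le\theta^{\,N-i}.
\end{equation}
Let $h$ be a polynomial with $\cL h=0$. The polynomials $h_N=\partial_t^Nh|_{t=0}$ satisfy
the same recurrence. By Taylor's formula
\begin{equation}\label{cauchy}
h=\sum_{i<m}\ \sum_{N\ge0}\frac{t^N}{N!}\,M_{N,i}h_i ,
\end{equation}
and the sum is finite.

\begin{lem}\label{belongs}
If $e$ is large enough, then for every $i<m$ and every sequence $c_N\in T$ with
$\|c_N\|\le1$ the series $\sum_N c_N\,M_{N,i}/N!$ belongs to $\cD_e$.
\end{lem}

\begin{proof}
The derivative $\partial_y^\alpha$ occurs only in the term with $N=|\alpha|+i$. By
\eqref{level} and \eqref{M-bound} the coefficient $b_\alpha$ of $\dv{\alpha}$ satisfies
\[
\|b_\alpha\|\le\theta^{|\alpha|}\,\big|p^{u(\alpha)}/N!\big| .
\]
Legendre's formula $v(N!)=\sum_{j\ge1}\lfloor N/p^j\rfloor$ gives $v(N!)\le N/(p-1)$. On
the other hand,
\[
u(\alpha)\ge\frac{1-p^{-e}}{p-1}\,|\alpha|-e(n-1).
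\]
Therefore
\[
\|b_\alpha\|\le C\,\big(\theta\,p^{\,p^{-e}/(p-1)}\big)^{|\alpha|},
\]
where $C$ does not depend on $\alpha$. Since $\theta<1$, the number in parentheses is less
than $1$ for large $e$.
\end{proof}

\subsection{Harmonic polynomials modulo two}
In the chart of Case 1 of Lemma \ref{charts}, the smallness of the terms of \eqref{cauchy}
with large $N$ can be seen in an exact form. This computation proves Theorem \ref{divisor}.
It is not used in the proof of Theorem \ref{main}.

Write $\partial^{[\alpha]}=\partial_x^\alpha/\alpha!$. These operators preserve $\zz[x]$,
and so they act on polynomials modulo $2$.

\begin{lem}\label{mod-two}
If $h\in\zz[x]$ is harmonic, then
\[
h(x+s\one)\equiv\prod_{i=1}^n(1+s\,\partial_{x_i})\,h(x)\pmod 2 .
\]
\end{lem}

\begin{proof}
For $k\ge1$ we have
\[
\frac{\Delta^k}{2^k\,k!}=\sum_{|\alpha|=k}\frac{(2\alpha)!}{2^{k}\,\alpha!}\,\partial^{[2\alpha]} .
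\]
The coefficient of $\partial^{[2\alpha]}$ equals $\prod_i(2\alpha_i-1)!!$, which is odd.
Hence
\begin{equation}\label{even}
\sum_{|\alpha|=k}\partial^{[2\alpha]}h\equiv0\pmod 2,\qquad k\ge1 .
\end{equation}
In one variable $\partial\,\partial^{[2a]}=(2a+1)\,\partial^{[2a+1]}$. So the shift by $s$
in the variable $x_i$ is
\[
\sum_a s^a\partial_{x_i}^{[a]}\equiv(1+s\,\partial_{x_i})\sum_a s^{2a}\partial_{x_i}^{[2a]}\pmod 2 .
\]
Multiply these congruences over $i$. By \eqref{even}, the product of the sums on the right
leaves $h$ unchanged modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divisor}]
The equation $\Delta(\Phi q)=0$ is a linear system with rational coefficients. If it has a
non-zero solution, then it has a solution $q\in\zz[x]$ with coprime coefficients. Apply
Lemma \ref{mod-two} to $h=\Phi q$. The right-hand side has degree at most $n$ in $s$, so
$\delta(\Phi)+\delta(q)=\delta(h)\le n$. The polynomial $x_1\cdots x_n$ is harmonic and has
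$\delta=n$.
\end{proof}

\section{Failure of the decomposition}\label{OBS}

\subsection{Division by $\psi$}
Fix a chart admissible for $\cL$, and let $k=\ord\psi$. Normalize $\psi$ so that
$\|\psi\|=1$.

\begin{lem}\label{division}
After replacing the chart by another admissible one, there exist $T$-linear maps
$r_0,\dots,r_{k-1}:T[t]\to T$ with the following properties.

\smallskip
{\rm i)} $r_l(\psi q)=0$ for all $q\in T[t]$.

{\rm ii)} For $j<k$ one has $r_l(t^j)=1$ if $j=l$, and $r_l(t^j)=0$ otherwise.

{\rm iii)} $\|r_l(t^N)\|\le1$ for all $N\ge0$.
\end{lem}

\begin{proof}
Let $a(y)\ne0$ be the coefficient of $t^k$ in $\bar\psi$. After enlarging $K$ we can choose
$y^0\in V^{n-1}$ whose residue $\bar y^0$ satisfies $a(\bar y^0)\ne0$. We can also choose
$\eps\in K$ with $\theta<|\eps|<1$. Substitute $y^0+\eps y$ for $y$. The operator $L_j$ is
multiplied by $\eps^{\,j-m}$. Hence the new chart is admissible, with $\theta/|\eps|$ in
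place of $\theta$.

The new reduction of $\psi$ is $\bar\psi(t,\bar y^0)$, a polynomial of degree $k$ in $t$
alone. Thus the coefficient of $t^k$ in $\psi$ is a unit of $T$ of norm $1$, the
coefficients of the higher powers have norm less than $1$, and $\|\psi\|=1$. For such $\psi$
the Weierstrass division theorem \cite[5.2.1, Theorem 2]{BGR} states that every
$f\in K\langle y,t\rangle$ can be written uniquely as
\[
f=q\psi+\sum_{l<k}r_l(f)\,t^l,\qquad q\in K\langle y,t\rangle,\quad r_l(f)\in T,
\]
and that $\|r_l(f)\|\le\|f\|$. This estimate gives (iii). Uniqueness gives $T$-linearity,
(i) and (ii).
\end{proof}

\subsection{The obstruction}

\begin{lem}\label{obstruction}
Let $\cL$ have order $m$, and suppose that $\ord\psi>m$ in some chart admissible for
$\cL$. Then $K[x]\neq\ker\cL+\psi K[x]$.
\end{lem}

\begin{proof}
Let $k=\ord\psi$ and pass to the chart of Lemma \ref{division}. Choose $e$ as in
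Lemma \ref{belongs} for this chart. By Lemma \ref{division}\,(iii) the operators
\[
A_{l,i}=\sum_{N\ge0}r_l(t^N)\,\frac{M_{N,i}}{N!},\qquad 0\le l<k,\quad 0\le i<m,
\]
belong to $\cD_e$. Let $h$ be a polynomial with $\cL h=0$. Applying $r_l$ to the finite sum
\eqref{cauchy} we get
\begin{equation}\label{restriction}
r_l(h)=\sum_{i<m}A_{l,i}\,h_i .
\end{equation}

Since $k>m$, Lemma \ref{relation} provides operators $B_l$, an index $l_0$ and a
polynomial $g$. Define a $K$-linear map
\[
\Lambda:K[y,t]\to T,\qquad \Lambda(f)=\sum_{l<k}B_l\,r_l(f).
\]
It vanishes on the multiples of $\psi$ by Lemma \ref{division}\,(i). It vanishes on
$\ker\cL$, because by \eqref{restriction}
\[
\Lambda(h)=\sum_{i<m}\Big(\sum_{l<k}B_lA_{l,i}\Big)h_i=0 .
\]
On the other hand, $\Lambda(t^{l_0}g)=B_{l_0}g\neq0$ by Lemma \ref{division}\,(ii).
Therefore the polynomial $t^{l_0}g$ does not belong to $\ker\cL+\psi K[x]$.
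\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{limit} there is a chart, admissible for $\Delta$, in which $\ord\psi\ge3$.
By Lemma \ref{obstruction} with $m=2$, equality \eqref{decomp} fails over $K$. Hence it
fails over the field generated by the coefficients of $\psi$, and then over $\cc$.
\end{proof}

\begin{rema}
The degrees of $h$ and $q$ play no role in this argument. We also do not need the
restriction of harmonic polynomials to the zero set of the leading form to be injective.
This is why harmonic divisors are allowed.
\end{rema}

\section{Applications and generalizations}

\subsection{Proof of Corollaries \ref{cor-dom}, \ref{cor-dens} and \ref{cor-cox}}
Let $\psi$ be the boundary polynomial in Corollary \ref{cor-dom}. By Theorem \ref{main}
some polynomial has no decomposition \eqref{fischer}. Then its real part or its imaginary
part has none, so we get a real polynomial $f$ with this property. If a harmonic polynomial
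$h$ coincided with $f$ on $\partial\Omega$, then $\psi$ would divide $f-h$, a
contradiction.

For the example after Corollary \ref{cor-dom} take $\psi=x_1x_2x_3+|x|^2-1/2$. It is
positive on the unit sphere, so the component in question is bounded. Its discriminant with
respect to $x_1$ is $(x_2^2-4)(x_3^2-4)-14$, which is not a square, so $\psi$ is
irreducible. Thus $\psi$ is a boundary polynomial, and $\delta(x_1x_2x_3)=3$.

\smallskip
For Corollary \ref{cor-dens} use the coordinates $(t,y)$ from Case 1 of
Lemma \ref{charts}. There are exactly $N$ monomials of degree $d$ which are divisible by
$t^3$. Consider the integer forms in which at least one of these monomials has an odd
coefficient. The change of variables is invertible over $\zz$, so these forms have density
$1-2^{-N}$. The content of such a form is odd. After division by the content, the form has
$\delta\ge3$, and Theorem \ref{main} applies.

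\smallskip
We turn to Corollary \ref{cor-cox}. In case (i) the leading form is divisible by the
product of the equations of all mirrors. If the mirrors are pairwise orthogonal, then in
suitable orthonormal coordinates this product is divisible by $x_1x_2x_3$. Otherwise two of
the reflections generate a dihedral group with $k\ge3$ mirrors. In suitable orthonormal
coordinates the product of their equations is a multiple of $\re\,(x_1+ix_2)^k$.
Theorem \ref{main} applies in both situations.

In case (ii) rotate the given point to $(0,0,1)$ and take the tangent cone of the leading
form there. It is a real harmonic form of degree $k\ge3$. It does not depend on $x_3$,
because the leading form is homogeneous. After a rotation of the $(x_1,x_2)$-plane it is
therefore a multiple of $\re\,(x_1+ix_2)^k$, and Theorem \ref{main} applies again.
\qed

\subsection{Proof for polyharmonic functions}
Take the chart given by Lemma \ref{limit}. It is admissible for $\Delta^m$, which has order
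$2m$. By \eqref{additive}, $\ord\psi^m\ge3m>2m$. Lemma \ref{obstruction}, applied to
$\Delta^m$ and $\psi^m$, shows that \eqref{decomp} fails for this pair over $K$, and hence
over $\cc$. This proves Corollary \ref{cor-poly}.
\qed

\section{Appendix: a theorem of Berthelot}

The following statement is a special case of the results in \cite[\S\S\,2--3]{B}. For the
affine space its proof is short, and we reproduce it in our notation.

\begin{thm}\label{berthelot}
The space $\cD_e$ of series \eqref{series} is a left Noetherian ring, and $T$ is a left
module over it.
\end{thm}

\begin{proof}
Let $D=\bigoplus_\alpha V[y]\,\dv{\alpha}$.

\smallskip\emph{Step 1. $D$ is a ring of endomorphisms of $V[y]$.} By Legendre's formula
\[
\rho(\alpha):=v(\alpha!)-u(\alpha)=\sum_i\sum_{j>e}\lfloor\alpha_i/p^j\rfloor
\]
is non-negative and non-decreasing in each $\alpha_i$. The operators
$\partial_y^\alpha/\alpha!$ preserve $V[y]$, so $\dv{\alpha}$ preserves it too. Since
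$u(\alpha+\beta)\ge u(\alpha)+u(\beta)$, the product
\begin{equation}\label{product}
\dv{\alpha}\dv{\beta}=p^{\,u(\alpha+\beta)-u(\alpha)-u(\beta)}\,\dv{\alpha+\beta}
\end{equation}
lies in $D$. For $f\in V[y]$ the Leibniz rule reads
\[
\dv{\alpha}\circ f=\sum_{\beta\le\alpha}\frac{\alpha!\,p^{u(\beta)}}{\beta!\,p^{u(\alpha)}}\cdot
\frac{\partial_y^{\alpha-\beta}f}{(\alpha-\beta)!}\ \dv{\beta}.
\]
The numerical factor has valuation $\rho(\alpha)-\rho(\beta)\ge0$, so this operator lies
in $D$ as well.

\smallskip\emph{Step 2. $D$ is left Noetherian.} Filter $D$ by the order of operators. By
the Leibniz rule the associated graded ring is commutative. Write each component of
$\alpha$ as $\alpha_i=\sum_{j\le e}a_{ij}p^j$, with $0\le a_{ij}<p$ for $j<e$ and
$a_{ie}\ge0$ arbitrary. The function $u$ is additive along this expansion. By
\eqref{product}, $\dv{\alpha}$ is therefore a product of the finitely many operators
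$\partial_{y_i}^{\langle p^j\rangle}$, $j\le e$. So the graded ring is a finitely generated
commutative $V$-algebra. It is Noetherian, and consequently $D$ is left Noetherian.

\smallskip\emph{Step 3. Completion.} The ring $D$ is a free $V$-module with basis
$y^\beta\dv{\alpha}$. Its $\pi$-adic completion $\widehat D$ consists of the series
\eqref{series} with $\|b_\alpha\|\le1$. By continuity $\widehat D$ acts on the completion
$V\langle y\rangle$ of $V[y]$. The graded ring of $\widehat D$ for the $\pi$-adic
filtration is the polynomial ring in one central variable over $D/\pi D$. It is left
Noetherian by Step 2 and the Hilbert basis theorem. A complete filtered ring with left
Noetherian graded ring is left Noetherian. Finally, $\cD_e=\widehat D[1/\pi]$ is a central
localization of $\widehat D$, so it is left Noetherian, and it acts on
$T=V\langle y\rangle[1/\pi]$.
\end{proof}

\end{document}
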